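# Maximal regularity for fully nonlinear equations with superlinear gradient terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniformly elliptic and parabolic equations $\partial_tu-F(D^2u,z)+H(Du,z)=f$ in which $H$ grows like $|Du|^\gamma$, $\gamma>1$. The function $F$ need not be convex and is only VMO in $z$. We prove that $f$ controls $|Du|^\gamma$ in $L_q$ whenever $q\ge n(\gamma-1)/\gamma$ and $q$ exceeds the exponent of the Aleksandrov–Escauriaza theory. Here $n=d$ for elliptic and $n=d+2$ for parabolic equations. This extends the maximal regularity conjectured by P.-L. Lions for the Laplacian to fully nonlinear equations, the critical exponent included. Unique solvability of periodic problems follows.

## 1. Introduction and main results

The subject of this paper is the equation
$$\partial_tu-F(D^2u,z)+H(Du,z)=f(z),\tag{1.1}$$
where $F$ is uniformly elliptic and $H$ behaves like $|Du|^\gamma$, $\gamma>1$. We take $d\ge2$ and treat two cases at once.

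- **(E)** $z=x\in\mathbb R^d$, $n=d$, and $t$ and $\partial_t$ are to be dropped everywhere.
- **(P)** $z=(t,x)\in\mathbb R^{1+d}$ and $n=d+2$.

Set
$$\gamma'=\gamma/(\gamma-1),\qquad \kappa=2-\gamma'.$$
We ask whether a bound for $f$ in $L_q$, with no smallness, bounds the gradient term and the principal part of (1.1) separately in $L_q$.

For $-\Delta u+|Du|^\gamma=f$ on the torus, P.-L. Lions conjectured that it does when $q>d/\gamma'$. Cirant and Goffi [11] proved this for $q>2$, and showed that in general a bound for the norm of $f$ is not enough when $q\le d/\gamma'$. Neumann problems are treated in [20]. Interior estimates for $\gamma>2$ and linear operators with continuous Sobolev coefficients are in [13], and the parabolic problem is solved in [12] and [10]. The critical exponent $q=n/\gamma'$ is reached in [12] and [18] for $\gamma<2$, and in the recent papers [24] and [25] for $\gamma>2$.

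These works deal with linear principal parts. The proofs in [10]–[13] integrate by parts at some stage, through Bernstein's method, energy estimates, or the adjoint equation. That is unavailable for nonlinear $F$, and even for linear $F$ with VMO coefficients. For nonlinear $F$ we know of results for quadratic growth [19], for small data [23], and for bounded data [6], [7]. To our knowledge the problem has been open for nonlinear $F$ and $\gamma\ne2$, in both cases (E) and (P).

Our starting point is Krylov's treatment [27] of drifts $b\in L_d$. He works with an exponent $q<d$, for which $\|b\,Du\|_{L_q}\le\|b\|_{L_d}\|Du\|_{L_{qd/(d-q)}}$, and absorbs the drift on balls where its $L_d$-norm is small. In (1.1) the drift is $b=|Du|^{\gamma-1}$. For $q=d/\gamma'<d$, the inclusion $|Du|^\gamma\in L_q$ says exactly that $b\in L_d$. So the critical case of Lions's problem is the situation of [27], except that the radius of the good balls now depends on the solution. We bound this radius from below by a blow-up argument. The use of blow-ups and Liouville theorems for this problem comes from [13] and [10].

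We turn to the precise setting. Let $\mathbb S$ be the space of symmetric $d\times d$ matrices. Fix $\delta\in(0,1]$ and $K_0\ge1$, let $\mathbb S_\delta$ consist of the matrices with eigenvalues in $[\delta,\delta^{-1}]$, and put
$$P(M)=\max_{a\in\mathbb S_\delta}\operatorname{tr}(aM).$$
Let $\mathcal F$ be the set of functions $\bar F$ on $\mathbb S$ with $\bar F(0)=0$ and $\bar F(M)-\bar F(M')\le P(M-M')$. Let $\mathcal H$ be the set of functions $\bar H$ on $\mathbb R^d$ that are positively homogeneous of degree $\gamma$ and satisfy
$$\bar H(\xi)\ge K_0^{-1}|\xi|^\gamma,\qquad |\bar H(\xi)-\bar H(\xi')|\le K_0(|\xi|+|\xi'|)^{\gamma-1}|\xi-\xi'|.$$
Both sets are compact for locally uniform convergence. No convexity is required. We always suppose that $F$, $H$, $f$ are Borel and that $F(\cdot,z)\in\mathcal F$ for every $z$.

In case (P) put
$$|z|=\max(|t|^{1/2},|x|),\qquad rz=(r^2t,rx),\qquad C_r(z)=(t-r^2,t]\times B_r(x),$$
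let $\partial'$ denote the parabolic boundary, and let $\mathcal W_q=W^{1,2}_q$. In case (E) these symbols mean $|x|$, $rx$, $B_r(x)$, the usual boundary, and $W^2_q$. We write $C_r=C_r(0)$, and $(h)_C$ for the mean of $h$ over $C$.

The number $q_0=q_0(d,\delta)\ge n/2$ is introduced in Theorem 2.1. It is less than $d$ in case (E), less than $d+1$ in case (P), and equals $n/2$ if $\delta=1$. Fix a finite $q$ such that
$$q>q_0,\qquad q\ge n/\gamma'.\tag{1.2}$$
By the embedding theorems, functions in $\mathcal W_q(C_r)$ are continuous in $\bar C_r$, and $Du\in L_{\gamma q}(C_r)$. If $\gamma>2$, they are also $\kappa$-Hölder continuous with respect to $|z-z'|$.

Finally, fix a finite nondecreasing function $\omega$ on $(0,\infty)$ with $\omega(0+)=0$.

**Assumption 1.1.** For each $C=C_r(z_0)$ with $r\le1$ there is $\bar F\in\mathcal F$ such that
$$\big(|F(M,\cdot)-\bar F(M)|\big)_C\le\omega(r)|M|\qquad\text{for all }M\in\mathbb S.$$

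**Assumption 1.2.** For each $C=C_r(z_0)\subset C_2$ with $r\le1$ there are $\bar H\in\mathcal H$ and $g\ge0$ such that, for $z\in C$ and $\xi\in\mathbb R^d$,
$$|H(\xi,z)-\bar H(\xi)|+|f(z)|\le\omega(r)|\xi|^\gamma+g(z),\qquad r^{\gamma'-n/q}\|g\|_{L_q(C)}\le\omega(r).$$

**Theorem 1.1.** *Let Assumptions 1.1 and 1.2 hold, and let $u\in\mathcal W_q(C_2)$ satisfy (1.1) a.e. in $C_2$. Then*
$$\big\||Du|^\gamma\big\|_{L_q(C_1)}+\|\partial_tu-F(D^2u,\cdot)\|_{L_q(C_1)}\le N.\tag{1.3}$$
*In case (E), $N$ depends only on $d,\delta,K_0,\gamma,q,\omega$. In case (P) it also depends on an upper bound for $\operatorname{osc}_{C_2}u$.*

The solutions $\xi\cdot x-t|\xi|^\gamma$ show that the last dependence is unavoidable. Theorem 1.1 is proved in Section 4. Its parabolic part rests on the next result, proved in Section 3, in which $F$ is merely measurable in $z$.

**Theorem 1.2.** *Let $\gamma>2$, let Assumption 1.2 hold, and let $u\in\mathcal W_q(C_2)$ satisfy (1.1) a.e. in $C_2$. Then*
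$$|u(z)-u(z')|\le N|z-z'|^\kappa,\qquad z,z'\in C_{3/2},$$
*where $N$ depends only on $d,\delta,K_0,\gamma,q,\omega$, and an upper bound for $\operatorname{osc}_{C_2}u$.*

For the solvability result, let $F$ and $H$ be periodic in $x$. In case (E) take $\Pi=\mathbb T^d$ and a constant $c>0$. In case (P) take $\Pi=(0,T)\times\mathbb T^d$ and $c\ge0$. Let $\mathring{\mathcal W}_p$ be $\mathcal W_p(\Pi)$, with the condition $u(0,\cdot)=0$ added in case (P).

**Assumption 1.3.** (i) $H(\cdot,z)\in\mathcal H$, and $|H(\xi,z)-H(\xi,z')|\le\omega(|z-z'|)|\xi|^\gamma$.

(ii) There are $q_1>\max(n,q)$ and $K_1$ with the following property. For $p\in\{q,q_1\}$ and $h\in L_p(\Pi)$, the equation $\partial_tu+cu-F(D^2u,z)=h$ has a solution $u\in\mathring{\mathcal W}_p$ with $\|u\|_{\mathcal W_p}\le K_1\|h\|_{L_p}$.

**Theorem 1.3.** *Under Assumptions 1.1 and 1.3, for each $f\in L_q(\Pi)$ the equation*
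$$\partial_tu+cu-F(D^2u,z)+H(Du,z)=f\tag{1.4}$$
*has exactly one solution $u\in\mathring{\mathcal W}_q$. If $q>n/\gamma'$, its norm admits a bound that depends on $f$ only through $\|f\|_{L_q}$.*

The proof occupies Section 5.

**Remark 1.1.** Estimate (1.3) yields an interior $\mathcal W_q$-estimate whenever the equation without $H$ has one. Such estimates, on which Assumption 1.3 (ii) also rests, are known for convex or concave $F$ independent of $z$ and all $q>q_0$ ([5], [15], [17]). For convex $F$ with VMO-type dependence on $z$ they are in [26] when $q>d$ in case (E) and $q>d+1$ in case (P), and in [27] for a range of $q<d$ in case (E).

For linear $F$ with VMO coefficients, $q_0$ can be replaced by $n/2$ (Remark 4.1). When $\gamma>2$ this covers the whole range $q\ge n/\gamma'$. We do not treat boundary estimates or exponents $q\le n/2$.

**Example 1.1.** Let
$$F=\inf_\beta\sup_\alpha\operatorname{tr}(a^{\alpha\beta}(z)M),$$
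where the indices run through countable sets and $a^{\alpha\beta}(z)\in\mathbb S_\delta$. Assumption 1.1 holds if the means of $\sup_{\alpha,\beta}|a^{\alpha\beta}-(a^{\alpha\beta})_C|$ over $C=C_r(z_0)$ do not exceed $\omega(r)$.

Next, let $H=k(z)|\xi|^\gamma+b(z)\cdot\xi$, where $k$ is continuous and positive in $\bar C_2$, $b\in L_{\gamma'q}$, and $f\in L_q$. Put
$$m(r)=\sup_{C_r(z)\subset C_2}r^{\gamma'-n/q}\big\||b|^{\gamma'}+|f|\big\|_{L_q(C_r(z))}.$$
Use $|b||\xi|\le\theta|\xi|^\gamma+\theta^{1-\gamma'}|b|^{\gamma'}$ with $\theta=m^{1/\gamma'}$. Then Assumption 1.2 holds with $\omega$ equal to $m+m^{1/\gamma'}$ plus the oscillation of $k$ over sets $C_r(z)$.

For $q>n/\gamma'$, only the norms of $b$ and $f$ enter $\omega$. For $q=n/\gamma'$ we have $b\in L_n$, and what enters is the modulus of absolute continuity of the integrals of $|b|^n$ and $|f|^q$.

**Example 1.2.** For nonlinear $F$, a second restriction such as $q>q_0$ is necessary. Consider case (E) with $F=P$ and $H=|\xi|^\gamma$. Put $\beta=\delta^2(d-1)$ and suppose that
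$$d/\gamma'\le q<d/(1+\beta).$$
Then $\beta(\gamma-1)<1$. For $s>0$ set
$$y(r)=\big(sr^{\beta(\gamma-1)}+c_1r\big)^{-1/(\gamma-1)},\qquad c_1=\frac{\delta(\gamma-1)}{1-\beta(\gamma-1)}.$$
We have $y'+\beta y/r=-\delta y^\gamma$. Hence the radial function with $u'=-y$ satisfies $P(D^2u)=|Du|^\gamma$ for $x\ne0$.

Replace $y$ by $y(\varepsilon)r/\varepsilon$ for $r<\varepsilon$. This gives a $W^2_\infty$-solution of (1.1) with $|f|\le N(s)\varepsilon^{-1-\beta}I_{B_\varepsilon}$, so $\|f\|_{L_q}\to0$ as $\varepsilon\to0$. On the other hand, $y^\gamma\uparrow(c_1r)^{-\gamma'}\notin L_q(B_1)$ as $s\downarrow0$. Thus (1.3) fails along a sequence for which $f\to0$ in $L_q$.

The number $d/(1+\beta)$ is the radial threshold for the Aleksandrov maximum estimate. On the sharpness of that threshold see [1] and [8].

Throughout, $N$ stands for constants that may differ from line to line. In a proof they depend only on the parameters allowed in the statement.

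## 2. Some results from [4], [5], [15], [17], [29] and their consequences

Parts (i) and (ii) of the following theorem are due to Escauriaza [17]. For this form see [5] in case (E) and [15] in case (P). The $L_1$-norm in (i) replaces the usual sup norm by interpolation. Part (iii) is in [4] and [29].

**Theorem 2.1.** *There is $q_0=q_0(d,\delta)\ge n/2$, with $q_0<d$ in case (E) and $q_0<d+1$ in case (P), such that the following holds for $p\in(q_0,\infty)$. The constants $N$ and $\alpha\in(0,1)$ depend only on $d,\delta,p$.*

*(i) If $u\in\mathcal W_p(C_2)$, $a$ is measurable and $\mathbb S_\delta$-valued, and $h=\partial_tu-a^{ij}D_{ij}u$, then*
$$\sup_{C_2}u\le\sup_{\partial'C_2}u+N\|h_+\|_{L_p(C_2)},\qquad \|u\|_{C^\alpha(C_1)}\le N\big(\|u\|_{L_1(C_2)}+\|h\|_{L_p(C_2)}\big).$$

*(ii) For bounded measurable $h$ there is a unique $\psi\in C(\bar C_2)$, belonging to $\mathcal W_p(C_r)$ for $r<2$, such that $\partial_t\psi-P(D^2\psi)=h$ in $C_2$ and $\psi=0$ on $\partial'C_2$. It does not depend on $p$, and*
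$$\sup|\psi|+\|\psi\|_{\mathcal W_p(C_1)}\le N\|h\|_{L_p(C_2)}.$$

*(iii) If $\bar F\in\mathcal F$ and $v$ is a viscosity solution of $\partial_tv=\bar F(D^2v)$ in $C_1$, then for $\rho\le1/2$*
$$\inf_\xi\operatorname{osc}_{C_\rho}(v-\xi\cdot x)\le N\rho^{1+\alpha}\operatorname{osc}_{C_1}v.$$

We take the least such $q_0$. Note that $F(D^2u,z)$ and $P(D^2u)$ can be written as $a^{ij}D_{ij}u$ with $a$ as in (i).

The function
$$v(z)=r^{-\kappa}\big(u(z_0+rz)-u(z_0)\big)$$
will be called the *$r$-rescaling of $u$ at $z_0$*. Suppose that $u$ solves (1.1), and apply Assumption 1.2 to a set $C_s(z_1)\supset C_{Rr}(z_0)$ with $s\ge r$. Since $(1-\kappa)\gamma=2-\kappa=\gamma'\ge n/q$, in $C_R$ we get
$$|\partial_tv-\tilde F(D^2v,z)+\bar H(Dv)|\le\omega(s)|Dv|^\gamma+\tilde g,\qquad\|\tilde g\|_{L_q(C_R)}\le\omega(s).\tag{2.1}$$
Here $\tilde F(M,z)=r^{\gamma'}F(r^{-\gamma'}M,z_0+rz)$, so that $\tilde F(\cdot,z)\in\mathcal F$.

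The next lemma replaces duality arguments. It imposes no bound on $w$ or $Dw$. Barriers of the kind used in its proof go back to Koike and Święch [23].

**Lemma 2.2.** *For any $K,\eta>0$ there is $\varepsilon=\varepsilon(K,\eta,d,\delta,\gamma,q)>0$ with the following property. Let $w\in\mathcal W_q(C_1)$ and $\|g\|_{L_q(C_1)}\le\varepsilon$, and let*
$$\partial_tw-P(D^2w)\le K|Dw|^\gamma+g-\eta$$
*a.e. on $\Gamma=\{w>w(0)-1\}$. Then $w(0)<\max_{\bar C_1}w$.*

*Proof.* Suppose that $w\le w(0)=0$. Put $\phi=\sigma(|x|^2-t)$ and $K'=2^\gamma K$. Fix $\sigma\in(0,1)$, depending only on the listed parameters, so small that $w-\phi$ satisfies the same inequality on $\Gamma$ with $K'$ and $\eta/2$ in place of $K$ and $\eta$.

Approximating $w-\phi$ in $\mathcal W_q(C_1)$, we find $y\in C^\infty(\bar C_1)$ with $|y-(w-\phi)|\le\sigma/8$ for which the bounded function
$$g_1=I_\Gamma\big(\partial_ty-P(D^2y)-K'|Dy|^\gamma+\eta/2\big)_+$$
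has $L_q$-norm at most $2\varepsilon$. Let $\Lambda=\max|Dy|$.

Given $\zeta\in C(\bar C_1;\mathbb R^d)$, take $\psi$ from Theorem 2.1 (ii) with
$$h=I_{C_1}\big(K'\min(|\zeta|,\Lambda)^\gamma+g_1\big),$$
and set $\mathcal T\zeta=D\psi$. The functions $h$ are uniformly bounded. By (ii) with $p>n$, the range of $\mathcal T$ is precompact in $C(\bar C_1;\mathbb R^d)$. Together with (i), this shows that $\mathcal T$ is continuous.

By (ii) with $p=q$ and the embedding theorem,
$$\sup|\psi|+\|\mathcal T\zeta\|_{L_{\gamma q}}\le N_0\big(K'\|\zeta\|^\gamma_{L_{\gamma q}}+2\varepsilon\big).$$
Choose $\varepsilon$ so that $K'(4N_0\varepsilon)^\gamma\le2\varepsilon$ and $4N_0\varepsilon\le\sigma/8$. Then $\mathcal T$ preserves the closed convex set $\{\|\zeta\|_{L_{\gamma q}}\le4N_0\varepsilon\}$. Schauder's theorem gives a fixed point, and the corresponding $\psi$ satisfies $|\psi|\le\sigma/8$.

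We have $y-\psi\ge-\sigma/4$ at the origin, and $y-\psi\le-3\sigma/4$ on $\partial'C_1$ and outside $\Gamma$. So the maximum of $y-\psi$ is attained at some $z_*\in\Gamma\setminus\partial'C_1$, where $D\psi=Dy$. On $\Gamma$, by subadditivity of $P$,
$$\partial_t(y-\psi)-P(D^2(y-\psi))\le K'\big(|Dy|^\gamma-\min(|D\psi|,\Lambda)^\gamma\big)-\eta/2.$$
The right side is continuous, hence at most $-\eta/4$ in some $C_r(z_*)$. For small $\sigma'>0$, apply the maximum principle of (i) in $C_r(z_*)$ to $y-\psi-\sigma'(|x-x_*|^2+t_*-t)$. It gives $(y-\psi)(z_*)\le\max(y-\psi)-\sigma'r^2$, a contradiction. ∎

In the next two lemmas $\bar H\in\mathcal H\cup\{0\}$, $F_k(\cdot,z)\in\mathcal F$, and $v_k\in\mathcal W_q(C_R)$ satisfy
$$|\partial_tv_k-F_k(D^2v_k,z)+\bar H(Dv_k)|\le\theta_k|Dv_k|^\gamma+g_k,\qquad\theta_k+\|g_k\|_{L_q(C_R)}\to0.\tag{2.2}$$

**Lemma 2.3.** *Let $R=1$, and let $\phi_k$ be smooth functions with $\partial_t\phi_k$, $D\phi_k$, $D^2\phi_k$ uniformly bounded. Put*
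$$\chi_k=\partial_t\phi_k-F_k(D^2\phi_k,z)+\bar H(D\phi_k).$$
*If each $v_k-\phi_k$ attains its maximum over $\bar C_1$ at the origin, then there is no $\eta>0$ for which $|\{\chi_k<\eta\}|\to0$. The same holds for minima, with $-\chi_k$ in place of $\chi_k$.*

*Proof.* Suppose that such an $\eta$ exists, and put $w=v_k-\phi_k$. There is $K$ such that, for all large $k$,
$$|\bar H(Dv_k)-\bar H(D\phi_k)|+\theta_k|Dv_k|^\gamma\le K|Dw|^\gamma+\eta/2.$$
Consequently,
$$\partial_tw-P(D^2w)\le K|Dw|^\gamma+g_k+(\eta-\chi_k)_+-\eta/2.$$
Since $g_k+(\eta-\chi_k)_+\to0$ in $L_q$, this contradicts Lemma 2.2. For minima take $w=\phi_k-v_k$. ∎

**Lemma 2.4.** *Let $v_k\to v$ uniformly in $C_R$, let $\bar F\in\mathcal F$, and let $F_k(M,\cdot)\to\bar F(M)$ in measure for each $M$. Then $v$ is a viscosity solution of*
$$\partial_tv-\bar F(D^2v)+\bar H(Dv)=0\tag{2.3}$$
*in the interior of $C_R$.*

*Proof.* Suppose that $\phi$ is smooth, $v-\phi$ has a strict local maximum at an interior point $z_0$, and the left side of (2.3) for $\phi$ equals $3\eta>0$ at $z_0$. Then $v_k-\phi$ has local maxima at points $z_k\to z_0$.

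Put $M=D^2\phi(z_0)$. For a small fixed $r$ and large $k$, in $C_r(z_k)$ we have
$$\partial_t\phi-F_k(D^2\phi,z)+\bar H(D\phi)\ge2\eta-|F_k(M,z)-\bar F(M)|.$$
The $r$-rescalings of $v_k$ and $\phi$ at $z_k$ then contradict Lemma 2.3. Minima are treated in the same way. ∎

**Remark 2.1.** These lemmas use only (1.2). They therefore also hold with $q$ replaced by any $p>q_0$, provided that $\gamma$ is replaced by a number so close to 1 that $p>n/\gamma'$.

## 3. Proof of Theorem 1.2

Call a function $v$ on $(-\infty,0]\times\mathbb R^d$ *sublinear* if it is uniformly continuous and
$$\sup\{|v(t,x)-v(t,y)|:\ t\le0,\ |x-y|\le R\}=o(R)\qquad\text{as }R\to\infty.$$
Functions on $\mathbb R^d$ are regarded as independent of $t$. The proof of our first Liouville theorem uses the homogeneity argument of Bénilan and Crandall [2].

**Lemma 3.1.** *If $\bar H\in\mathcal H$, then every sublinear viscosity solution of $\partial_tv+\bar H(Dv)=0$ is constant.*

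*Proof.* Since $\bar H\ge0$, the function $v$ is nonincreasing in $t$. Fix $t_0<0$, $x_0$, $h>0$, and $\sigma\in(0,1)$. For large $T$ put
$$\tilde v(t,x)=v(t_0-T+t,x_0+x)-v(t_0-T,x_0),\qquad0\le t\le T.$$
There is $N_\sigma$, independent of $T$, such that $|\tilde v(0,x)|\le\chi(x):=N_\sigma+\sigma\sqrt{1+|x|^2}$.

For $\varepsilon\in(0,1/2)$ set $\mu=1-\varepsilon$ and $\tau=\mu^{(\gamma-1)/2}$. Then $\mu\tau-\mu^\gamma\ge c_\gamma\varepsilon$ with $c_\gamma>0$. Hence, for $|\zeta|\le\sigma$ and all $\xi$,
$$\bar H(\mu\xi-\varepsilon\zeta)\le\mu^\gamma\bar H(\xi)+K_0\varepsilon\sigma(2|\xi|+1)^{\gamma-1}\le\mu\tau\bar H(\xi)+N_1\varepsilon\sigma,$$
where $N_1=N_1(\gamma,K_0)$. It follows that
$$w=\mu\tilde v(\tau t,x)-\varepsilon\chi(x)-N_1\varepsilon\sigma t$$
is a viscosity subsolution. Also $w\le\tilde v$ at $t=0$.

Uniformly continuous sub- and supersolutions of $\partial_tv+\bar H(Dv)=0$ obey the comparison principle [21], so $w\le\tilde v$. Evaluate this at $(T,0)$ and use $\tilde v(\tau T,0)\le0$ to get
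$$v(t_0-(1-\tau)T,x_0)-v(t_0,x_0)\le\varepsilon\big(\chi(0)+N_1\sigma T\big).$$
Choose $\varepsilon$ so that $(1-\tau)T=h$. Then $\varepsilon T\to2h/(\gamma-1)$ as $T\to\infty$. Letting $T\to\infty$ and then $\sigma\to0$ gives $v(t_0-h,x_0)\le v(t_0,x_0)$.

Thus $v$ is independent of $t$. Then $|Dv|\le0$ in the viscosity sense, and $v$ is constant. ∎

The following is a form of the doubling lemma of [28].

**Lemma 3.2.** *Let $A$ be a positive bounded function on $C_{R+1/4}$, and let $z_0\in C_R$ with $A(z_0)\ge8$. Then there is $z_*$ such that $A_*:=A(z_*)\ge A(z_0)$, $C_{1/A_*}(z_*)\subset C_{R+1/4}$, and $A\le2A_*$ in $C_{1/A_*}(z_*)$.*

*Proof.* If $z_j$ is not suitable, pick $z_{j+1}\in C_{1/A(z_j)}(z_j)$ with $A(z_{j+1})>2A(z_j)$. The radii add up to at most $1/4$, so all these sets lie in $C_{R+1/4}$. The process stops because $A$ is bounded. ∎

**Proof of Theorem 1.2.** For $A\ge1$ put
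$$\rho_A(z,z')=\max\big(|x-x'|,\ (A^{\gamma-1}|t-t'|)^{1/2}\big).$$
Let $A(z)$ be the least $A\ge1$ such that
$$|u(z)-u(z')|\le A\rho_A(z,z')^\kappa\qquad\text{for all }z'\in C_2\text{ with }t'\le t.$$
This function is bounded, because $u$ is $\kappa$-Hölder continuous. It suffices to bound it in $C_{3/2}$ by a constant of the stated kind.

Suppose that this is impossible. Then there are equations and solutions $u_k$, with the same parameters and uniformly bounded oscillations, for which the suprema of $A$ over $C_{3/2}$ tend to infinity. Lemma 3.2 gives points $z_k$ with $A_k=A(z_k)\to\infty$ and $A\le2A_k$ in $C_{1/A_k}(z_k)\subset C_2$.

The defining inequality at $z_k$ fails for $A=A_k/2$. Hence there is $z_k'$ with $t_k'\le t_k$ such that
$$|u_k(z_k)-u_k(z_k')|\ge c_\gamma A_kr_k^\kappa,\qquad r_k:=\rho_{A_k}(z_k,z_k')>0,$$
where $c_\gamma>0$ depends only on $\gamma$. In particular $r_k\le NA_k^{-1/\kappa}$. Since $0<\kappa<1$, we get $r_kA_k\to0$.

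Put $\nu_k=A_k^{1-\gamma}\to0$ and
$$V_k(t,x)=A_k^{-1}r_k^{-\kappa}\big(u_k(t_k+\nu_kr_k^2t,\ x_k+r_kx)-u_k(z_k)\big).$$
For each $R$ and all large $k$ we have $|V_k(z)-V_k(z')|\le N|z-z'|^\kappa$ in $C_R$, with $N=N(\gamma)$. Moreover $V_k(0)=0$, and $|V_k|\ge c_\gamma$ at some point with $|z|=1$, $t\le0$. A subsequence therefore converges locally uniformly to a nonconstant sublinear function $V$.

Take $\bar H_k$ from Assumption 1.2 for $C_{1/A_k}(z_k)$. We may suppose that $\bar H_k\to\bar H\in\mathcal H$. We claim that $\partial_tV+\bar H(DV)=0$ in the viscosity sense.

Let $\Phi$ be smooth, and let $V-\Phi$ have a strict local maximum at $\hat z$, with $\hat t<0$ in case (P). Then $V_k-\Phi$ has local maxima at points $\hat z_k\to\hat z$. Set
$$v_k(t,x)=\nu_k^{-1}V_k(\hat t_k+\nu_kt,\hat x_k+\nu_kx),\qquad\phi_k(t,x)=\nu_k^{-1}\Phi(\hat t_k+\nu_kt,\hat x_k+\nu_kx).$$
Since $A_k=\nu_k^{\kappa-1}$, the function $v_k$ differs by a constant from a $\nu_kr_k$-rescaling of $u_k$. By (2.1) with $s=1/A_k$, the $v_k$ satisfy (2.2) in $C_1$.

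Uniformly in $C_1$ we have $D^2\phi_k\to0$, $D\phi_k\to D\Phi(\hat z)$, and $\partial_t\phi_k\to\partial_t\Phi(\hat z)$. Thus $\chi_k\to(\partial_t\Phi+\bar H(D\Phi))(\hat z)$ uniformly, however $F_k$ depends on $z$. By Lemma 2.3 this limit is nonpositive. Minima are treated in the same way, and the claim follows.

By Lemma 3.1, $V$ is constant, which is a contradiction. ∎

## 4. Proof of Theorem 1.1

We first need a gradient estimate for equations without $H$. Its proof follows Caffarelli's approximation method [4] and the potential estimates of [16].

**Lemma 4.1.** *There are $\theta>0$ and $N$, depending only on $d,\delta,\gamma,q$, with the following property. Suppose that Assumption 1.1 holds with $\theta$ in place of $\omega(r)$ for all $C_r(z_0)\subset C_2$, $r\le1$. Let $u\in\mathcal W_q(C_2)$ and $h=\partial_tu-F(D^2u,z)$. Then*
$$\|Du\|_{L_{\gamma q}(C_1)}\le N\big(\|h\|_{L_q(C_2)}+\operatorname{osc}_{C_2}u\big).$$

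*Proof.* The assumptions are invariant under multiplication of $u$ by positive constants, with the corresponding change of $F$. So we may suppose that the expression in parentheses equals 1.

Fix $p\in(q_0,q)$. For $z\in C_1$ and $r\le1$ put
$$E(r)=r^{-1}\inf_\xi\operatorname{osc}_{C_r(z)}(u-\xi\cdot x).$$
We claim that, for suitable $\theta$ and $\rho\in(0,1/4)$,
$$E(\rho r)\le\tfrac12E(r)+Nr\,(|h|^p)_{C_r(z)}^{1/p}.\tag{4.1}$$
After subtracting a linear function and scaling, it suffices to prove that $E(\rho)\le1/2$ when $z=0$, $\operatorname{osc}_{C_1}u\le1$, and $\|h\|_{L_p(C_1)}\le\theta$.

By Theorem 2.1 (iii), choose $\rho$ so that $E(\rho)\le1/4$ for all viscosity solutions of equations $\partial_tv=\bar F(D^2v)$ in $C_{1/2}$ with oscillation at most 1. Suppose that no $\theta$ works, and take counterexamples with $\theta=1/k$. By Theorem 2.1 (i), after adding constants, a subsequence converges uniformly in $C_{1/2}$. By Lemma 2.4 and Remark 2.1, the limit solves one of these equations. This contradicts the choice of $\rho$ and proves (4.1).

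Let $r_j=\rho^j$ and $\xi_j=(Du)_{C_{r_j}(z)}$. By the divergence theorem, $|\xi_0|\le N$ and $|\xi_{j+1}-\xi_j|\le NE(r_j)$. Summing (4.1), at Lebesgue points of $Du$ we obtain
$$|Du(z)|\le N+N\sum_{j\ge0}r_j\,(|h|^p)^{1/p}_{C_{r_j}(z)}.$$
Put $\mathbb M(z)=\sup_{r\le1}(|h|^p)^{1/p}_{C_r(z)}$. By Hölder's inequality, $(|h|^p)^{1/p}_{C_r(z)}\le Nr^{-n/q}\le Nr^{-\gamma'}$. The sum is therefore at most
$$N\sum_j\min\big(r_j\mathbb M,\ r_j^{1-\gamma'}\big)\le N\mathbb M^{1/\gamma}.$$
Finally, $\|\mathbb M\|_{L_q(C_1)}\le N$ by the Hardy–Littlewood theorem, because $p<q$. ∎

The second Liouville theorem is proved by the method of Ishii and Lions [22].

**Lemma 4.2.** *Let $\bar F\in\mathcal F$ and $\bar H\in\mathcal H$.*

*(i) Every sublinear viscosity solution of (2.3) is constant.*

*(ii) In case (E), every uniformly continuous viscosity solution of (2.3) in $\mathbb R^d$ is constant.*

*Proof.* (i) If $v$ does not depend on $x$, then $\partial_tv=0$ and we are done. Otherwise put $\varphi(s)=\sigma(s+1-e^{-s})$, with $\sigma>0$ so small that
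$$S:=\sup_{t,x,y}\big(v(t,x)-v(t,y)-\varphi(|x-y|)\big)>0.$$
Since $v$ is sublinear, $S$ is finite, and along a maximizing sequence $|x-y|$ stays away from $0$ and $\infty$. Translate $v$ along this sequence and pass to a locally uniform limit. We may thus suppose that $S$ is attained at $(0,0,\bar y)$ with $\bar y\ne0$.

For $\varepsilon>0$ maximize $v(t,x)-v(t,y)-\Phi$ over $t<0$, where
$$\Phi=\varphi(|x-y|)+|x|^4+|y-\bar y|^4+t^2-\varepsilon/t.$$
The maximum points tend to $(0,0,\bar y)$ as $\varepsilon\to0$. The parabolic theorem on sums [14, Theorem 8.3] gives numbers $a,b$ and matrices $X,Y$ such that, at the maximum point,
$$a-\bar F(X)+\bar H(D_x\Phi)\le0\le b-\bar F(Y)+\bar H(-D_y\Phi),$$
$$a-b=\partial_t\Phi\ge2t,\qquad\operatorname{diag}(X,-Y)\le D^2_{x,y}\Phi+o(1).$$
The vectors $D_x\Phi$ and $-D_y\Phi$ have the same limit. Hence $P(X-Y)\ge\bar F(X)-\bar F(Y)\ge o(1)$.

Now test the matrix inequality on vectors $(\xi,\xi)$ and on $(e,-e)$, where $e=(x-y)/|x-y|$. This gives $X-Y\le o(1)$ and $e\cdot(X-Y)e\le4\varphi''(|\bar y|)+o(1)$. Therefore
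$$P(X-Y)\le4\delta\varphi''(|\bar y|)+o(1),$$
which is impossible because $\varphi''<0$.

(ii) By (i) it suffices to show that $v$ is sublinear. If it is not, there are $x_j$ and $R_j\to\infty$ such that the oscillations in $B_1$ of
$$V_j(x)=R_j^{-1}\big(v(x_j+R_jx)-v(x_j)\big)$$
stay away from zero. By uniform continuity, $|V_j(x)-V_j(y)|\le N(|x-y|+R_j^{-1})$. So a subsequence converges locally uniformly to a nonconstant Lipschitz function $V$.

Since $\bar H(DV_j)=\bar F(R_j^{-1}D^2V_j)$, we get $\bar H(DV)=0$ in the viscosity sense. Hence $V$ is constant, a contradiction. ∎

**Proof of Theorem 1.1.** By Assumption 1.2 with $C=C_1$, it suffices to estimate the first term in (1.3). For $z\in C_{5/4}$ and $r\le1/4$ put
$$\Psi(z,r)=r^{\gamma'-n/q}\big\||Du|^\gamma\big\|_{L_q(C_r(z))}.$$
For $q=n/\gamma'$ this is the $\gamma'$-th power of the $L_n$-norm of the drift $|Du|^{\gamma-1}$. The function $\Psi$ is continuous and nondecreasing in $r$, and tends to zero as $r\to0$ uniformly in $z$.

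Let $\eta\in(0,1)$ be a number to be chosen at the end, depending only on $d,\delta,K_0,\gamma,q$. Define
$$\lambda(z)=\sup\{r\le1/4:\ \Psi(z,r)\le\eta\}.$$
This is our counterpart of the radius $\bar R(p)$ in [27]. It has a positive infimum, which for now depends on $u$. By a covering argument, it is enough to bound $\lambda$ from below in $C_1$ by a constant of the stated kind.

Suppose that this is impossible, and take a sequence of counterexamples $u_k$. Lemma 3.2 with $A=\lambda^{-1/2}$ gives points $z_k$ such that
$$\lambda_k=\lambda(z_k)\to0,\qquad\lambda\ge\lambda_k/4\quad\text{in }C_{\sqrt{\lambda_k}}(z_k)\subset C_{5/4}.$$
Let $v_k$ be the $\lambda_k$-rescaling of $u_k$ at $z_k$. For large $k$ we have $\Psi(z_k,\lambda_k)=\eta$. Covering $C_2(z)$ by sets of radius $1/4$, we find that for each $R$ and all large $k$
$$\big\||Dv_k|^\gamma\big\|_{L_q(C_1)}=\eta,\qquad\sup_{z\in C_R}\big\||Dv_k|^\gamma\big\|_{L_q(C_2(z))}\le N(d,\gamma)\,\eta.\tag{4.2}$$

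Choose $R_k\to\infty$ with $R_k\le\lambda_k^{-1/2}$ and $R_k^n\,\omega(\sqrt{\lambda_k})\to0$. Apply Assumptions 1.1 and 1.2 to $C_{R_k\lambda_k}(z_k)$, and use (2.1) and the compactness of $\mathcal F$ and $\mathcal H$. Along a subsequence, the $v_k$ satisfy (2.2) in every $C_R$ with one $\bar H\in\mathcal H$. Moreover, $F_k(M,\cdot)\to\bar F(M)$ in $L_1(C_R)$ with one $\bar F\in\mathcal F$.

By (4.2), the functions $h_k=\partial_tv_k-F_k(D^2v_k,z)$ satisfy
$$\sup_{z\in C_R}\|h_k\|_{L_q(C_2(z))}\le N(d,\gamma,K_0)\,\eta+o(1).\tag{4.3}$$

Next, on each $C_2(z)$ with $z\in C_R$, and for large $k$, the function $v_k$ is within $L_1$-distance $N$ of a constant. In case (E) this follows from (4.2) and Poincaré's inequality. In case (P) we have more:

- if $\gamma>2$, then $|v_k(z)-v_k(z')|\le N|z-z'|^\kappa$ in $C_R$, by Theorem 1.2;
- if $\gamma\le2$, then $\kappa\le0$ and $\operatorname{osc}v_k\le\operatorname{osc}_{C_2}u_k\le N$.

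Here $N$ does not depend on $R$. By Theorem 2.1 (i) and (4.3), a subsequence of $v_k$ converges locally uniformly to a uniformly continuous function $v$. In case (P) this function is sublinear. By Lemma 2.4 it solves (2.3), and by Lemma 4.2 it is constant. Hence $\operatorname{osc}_{C_2}v_k\to0$.

It remains to absorb the drift. For large $k$ we have $\omega(\lambda_k)\le\theta$, so Lemma 4.1 applies to $v_k$. Together with (4.2) and (4.3) it yields
$$\eta^{1/\gamma}=\|Dv_k\|_{L_{\gamma q}(C_1)}\le N_2\eta+o(1),\qquad N_2=N_2(d,\delta,K_0,\gamma,q).$$
Since $\gamma>1$, we can choose $\eta$ from the outset so that $N_2\eta<\eta^{1/\gamma}$. This contradiction proves the theorem. ∎

**Remark 4.1.** Let $F=a^{ij}(z)M_{ij}$ satisfy Assumption 1.1. Its rescalings with $r\le1$ satisfy that assumption with the same $\omega$. By the $\mathcal W_p$-theory of linear equations with VMO coefficients ([9], [3]) and the embedding theorems, Theorem 2.1 (i), (ii) hold for these operators, in place of $a^{ij}D_{ij}$ and $P$, for every $p>n/2$. Lemma 4.1 follows in the same way. The constants now depend on $\omega$.

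In Lemmas 2.2 and 2.3, and in Section 5, $P$ serves only as a subadditive majorant of the increments of $F$, so $F$ itself can be used instead. Thus for such $F$ all three theorems hold with $n/2$ in place of $q_0$.

## 5. Proof of Theorem 1.3

We extend functions on $\Pi$ periodically in $x$ and, in case (P), by zero for $t<0$. The coefficients $F$ and $H$ are already given for all $z$.

**Lemma 5.1.** *Let $W\in\mathring{\mathcal W}_q$ and $0\le g\in L_q(\Pi)$ satisfy*
$$\partial_tW+cW-P(D^2W)\le K|DW|^\gamma+g.$$
*Take $\varepsilon$ from Lemma 2.2 for this $K$ and $\eta=1$. Take $r\in(0,1)$ such that $r^{\gamma'-n/q}\|g\|_{L_q(C_r(z))}\le\varepsilon$ for all $z\in\bar\Pi$, and put $\Lambda=r^{-\gamma'}+cr^\kappa$. Then $W\le\Lambda/c$ in case (E), and $W\le\Lambda(1+T)$ in case (P).*

*Proof.* In case (E), suppose that $\max W>\Lambda/c$. On the set $\{W>\max W-r^\kappa\}$ we have $cW\ge r^{-\gamma'}$. So the $r$-rescaling of $W$ at a maximum point contradicts Lemma 2.2.

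In case (P), suppose that the maximum $m$ of $Y=W-\Lambda t$ over $\bar\Pi$ exceeds $\Lambda$. Then $m$ is also the maximum over $-1\le t\le T$. On the set $\{Y>m-r^\kappa,\ t\ge-1\}$ we have $W>-r^\kappa$, and so
$$\partial_tY-P(D^2Y)\le K|DY|^\gamma+g-r^{-\gamma'}.$$
This contradicts Lemma 2.2 in the same way. ∎

An $r$ as in the lemma always exists. If $q>n/\gamma'$, it can be chosen in terms of $\|g\|_{L_q}$. Applying the lemma to $W/\|g\|_{L_p}$ and using Remark 2.1, we get for every $p>q_0$ and $W\in\mathring{\mathcal W}_p$
$$\partial_tW+cW-P(D^2W)\le g\quad\Longrightarrow\quad W\le N\|g\|_{L_p}.\tag{5.1}$$
In particular, the solution $Sh$ in Assumption 1.3 (ii) is unique, and
$$\sup|Sh-Sh'|\le N\|h-h'\|_{L_p}\qquad\text{for }p\in(q_0,q].\tag{5.2}$$

**Proof of Theorem 1.3.** *Uniqueness.* Let $u_1,u_2$ be two solutions, and put $b=K_0(|Du_1|+|Du_2|)^{\gamma-1}$. Then $b^{\gamma'}\in L_q$. For any $L>0$ the function $W=L(u_1-u_2)$ satisfies
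$$\partial_tW+cW-P(D^2W)\le b|DW|\le|DW|^\gamma+b^{\gamma'}.$$
Lemma 5.1 bounds $W$ from above independently of $L$. Hence $u_1\le u_2$, and by symmetry $u_1=u_2$.

*A priori estimate.* Let $u\in\mathring{\mathcal W}_q$ solve (1.4) with a right side $\tilde f$ such that $|\tilde f|\le|f|$. Lemma 5.1, applied to $\pm u$, bounds $\sup|u|$. Theorem 1.1, applied with $\tilde f-cu$ in translates of $C_2$, then bounds $H(Du,\cdot)$ in $L_q(\Pi)$. Since $u=S(\tilde f-H(Du,\cdot))$, we obtain
$$\|u\|_{\mathcal W_q(\Pi)}\le N,\tag{5.3}$$
with $N$ independent of $u$ and $\tilde f$. If $q>n/\gamma'$, only the $L_q$-norm of $f$ enters $N$.

*Case of bounded $f$.* Let $X$ be the space of functions that are continuous in $\bar\Pi$ together with their gradients in $x$. For $\tau\in[0,1]$ put
$$\Phi_\tau(u)=S\big(\tau f-H(Du,\cdot)\big).$$
Since $q_1>n$, the embedding $\mathcal W_{q_1}\subset X$ is compact. Together with (5.2), this shows that $\Phi_\tau$ is a compact homotopy in $X$. By (5.3) with $q_1$ in place of $q$, its fixed points form a bounded set.

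For $\tau=0$ the only fixed point is $0$, by uniqueness. Since $\|\Phi_0(u)\|_X\le N\|u\|_X^\gamma$, this fixed point has index 1. Hence the Leray–Schauder degree of $I-\Phi_1$ in a large ball equals 1, and (1.4) has a solution in $\mathring{\mathcal W}_{q_1}$.

*General case.* Let $u_j$ be the solution corresponding to $f_j=fI_{|f|\le j}$. By (5.3), along a subsequence $u_j\to u\in\mathring{\mathcal W}_q$ uniformly and $Du_j\to Du$ a.e.

The functions $h_j=f_j-H(Du_j,\cdot)$ are bounded in $L_q$ and converge a.e. to $h=f-H(Du,\cdot)\in L_q$. So they converge in $L_p$ for $p\in(q_0,q)$. By (5.2), $u_j=Sh_j\to Sh$ uniformly. Thus $u=Sh$, which is (1.4). ∎
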